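\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[round]{natbib}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newcommand{\E}{\mathbb E}
\newcommand{\Pb}{\mathbb P}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathcal F}
\newcommand{\cD}{\mathcal D}
\newcommand{\cL}{\mathcal L}
\newcommand{\cH}{\mathcal H}
\newcommand{\uv}{\underline v}
\newcommand{\ux}{\underline x}
\newcommand{\one}{\mathbf 1}

\begin{document}

\title{Project Management with Privately Observed Progress}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A risk-averse agent with hidden savings exerts hidden effort to move a Brownian process to a completion target. He observes progress, while the principal observes only completion and his messages. Whether this private information is costly depends on one number, $\chi$, the product of the agent's effort-cost parameter, his risk aversion over wealth, and the variance of progress. If $\chi\le1$, self-reports and rare random tests let the principal approach her payoff under public progress. If $\chi>1$, she cannot approach it. Effort then obeys a sharp speed limit that is independent of the stakes, and the largest viable project grows with the logarithm of its benefit rather than the square root. These negative results cover all mechanisms with bounded payments or bounded effort. A Gaussian signal of progress, however noisy or delayed, restores the public-progress value for every $\chi$.
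\end{abstract}

\section{Introduction}

The sponsor of a long project rarely sees how it is going. A software team knows how much of its code works, and a laboratory knows how its experiments are turning out. The sponsor sees reports and, eventually, a finished product. Yet the decisions she cares about, such as how hard to push and when to give up, depend on progress.

\citet*{BCT}, henceforth BCT, derive the optimal contract for a project whose progress is a publicly observed Brownian motion. An agent with constant absolute risk aversion (CARA) and hidden savings controls the drift. His pay responds to every movement in progress. BCT leave open what happens when feedback on progress is noisy or delayed.

In this paper, we keep their technology and preferences and let only the agent observe progress. We begin with the extreme case in which the principal sees nothing but completion, and then add noisy and delayed feedback. The principal may use arbitrary messages and public lotteries. The agent may shirk, lie, and save in any combination. Both his lies and his savings have permanent effects, so local incentive constraints cannot be presumed to suffice.

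\paragraph{Main Results} Let $\phi$ be the agent's effort-cost parameter, $\eta$ his risk aversion, $r$ the interest rate, and $\sigma$ the volatility of progress. Define
\[
\chi=\phi\eta r\sigma^2 .
\]
Theorem~\ref{T:main} shows that the principal's value is the same under private and public progress if and only if $\chi\le1$. Equivalently, the piece rate $1/(1+\chi)$ of \citet{HM} must be at least one half. The benefit, the salvage value, and the size of the project do not enter the condition.

The two directions rest on different ideas. For $\chi\le1$, we run the BCT contract on self-reported progress and add a rare test. The test fines the agent and makes him buy a large completion prize at a price determined by his latest report. The principal never verifies a report. Truth-telling is nevertheless exactly optimal, and the cost of the tests can be made arbitrarily small.

For $\chi>1$, the effort induced by a completion prize converges to a finite limit as the prize grows. Theorem~\ref{T:speed} shows that no mechanism induces more effort than this limit. In particular, at distance $D$ from the target,
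\[
\text{effort}\ \le\ \frac{\sigma^2}{(\chi-1)D},
\]
whatever deadlines, menus, lotteries, or penalties are used. As the benefit grows, fixed prizes become asymptotically optimal, and the principal loses a nonvanishing share of the benefit. The agent's effort extends the range of viable targets by at most a constant beyond what luck alone would justify.

Finally, Theorem~\ref{T:feedback} shows that this loss requires the complete absence of feedback. A Gaussian signal of progress with any finite noise and delay restores the public-progress value for all $\chi$.

Two qualifications apply. First, values are suprema. Without feedback the public-progress value is never attained, and approaching it requires unbounded effort on rare histories. Second, the results for $\chi>1$ impose an integrability condition on recommended effort. It holds automatically if payments or effort are bounded, with a bound that the principal may choose freely. No such condition is imposed on the agent's deviations.

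The main technical step is a deviation that is profitable history by history. An agent asked to exceed the speed limit falls behind and sends the messages that belong to a fictitious path of progress. He steers this path so that it reaches the target together with the true one. An identity (Lemma~\ref{L:identity}) shows that he gains regardless of what the mechanism pays on each history. Rare punishments therefore cannot deter him.

\paragraph{Related Literature}
The model is that of BCT, who combine the project technology of \citet{Georgiadis} with the contracting methods of \citet{HM}, \citet*{FHM}, \citet{Sannikov}, and \citet{He}. We use their solution as the benchmark. Our verification lemma follows their treatment of the pathwise no-Ponzi condition through Jensen's inequality, and we borrow their change of variable for solving the value equation.

The closest work on privately observed progress is by \citet{GT} and \citet*{FTWZ}. There, a risk-neutral agent with limited liability sees Poisson breakthroughs or setbacks, and the optimal mechanisms use soft deadlines. \citet{KT} find that private observation of a milestone is harmless in their model if the milestone cannot be fabricated. \citet{KS} and \citet{Madsen} study stopping decisions based on an agent's private information. In our model progress is continuous and unverifiable, and the friction is risk aversion.

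With quasilinear payoffs, private information that arrives after contracting is often costless (\citealp*{PST}; \citealp{ES}). This logic does not extend to a risk-averse agent, for whom persistent private information limits insurance; see \citet{Williams} and \citet*{BKS}. The agent's ability to move reported performance across time also appears in \citet*{EGSS}.

The use of rare, severe penalties goes back to \citet{Becker} and \citet{Mirrlees}. \citet*{MWZ} approach the first best by screening with extreme lotteries. Our tests belong to this tradition. What is new is that the test must be built from the completion time alone, which is possible exactly when $\chi\le1$.

Mathematically, the speed limit is a boundary blow-up solution in the sense of \citet{Keller} and \citet{Osserman}. Related barriers obstruct the boundary control of Burgers' equation \citep{FI}. Forcing two diffusions to meet by a change of measure is a known route to Harnack inequalities \citep*{ATW}. We need a bound that holds for history-dependent mechanisms with messages, where the agent's value need not solve a finite-dimensional equation.

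\paragraph{Outline} Section~\ref{S:model} sets up the model and Section~\ref{S:public} reviews the benchmark. Section~\ref{S:private} states the main theorem and develops its two directions. Section~\ref{S:stakes} considers large stakes, Section~\ref{S:feedback} adds feedback, and Section~\ref{S:conc} lists open questions. The Appendix contains the proofs.

\section{Model}\label{S:model}

A risk-neutral principal (she) contracts with a risk-averse agent (he) in continuous time. Both discount, save, and borrow at the rate $r>0$.

\paragraph{Project Technology} Progress starts at $X_0=0$ and follows
\[
dX_t=A_t\,dt+\sigma\,dZ_t,
\]
where $A_t\ge0$ is effort, $\sigma>0$, and $Z$ is a standard Brownian motion. The project is completed when $X$ first reaches $\bar x>0$, unless it is terminated earlier. Let $\tau$ be the time at which it stops. Effort is zero after $\tau$. Since the drift is nonnegative, $\tau<\infty$ almost surely. We write $D_t=\bar x-X_t$ for the distance to the target.

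\paragraph{Payoffs} At $\tau$ the principal receives $g=b$ if the project is completed, and $g=\uv\in(0,b)$ otherwise. She pays the agent a flow $C_t$ of either sign. A lump sum $y$ is shorthand for the perpetuity $ry$.

Effort costs the agent $h(A)=\phi A^2/2$ in money, with $\phi>0$. Let $\xi_t$ be his consumption net of this cost. His flow utility is $-e^{-\eta\xi_t}/\eta$, with $\eta>0$. His savings satisfy
\begin{equation}\label{budget}
dS_t=\big(rS_t+C_t-h(A_t)-\xi_t\big)dt,\qquad S_0=0,\qquad \lim_{t\to\infty}e^{-rt}S_t=0\ \text{ a.s.}
\end{equation}
Maximizing utility amounts to minimizing the \emph{disutility}
\[
\cD=\E\int_0^\infty re^{-rt}e^{-\eta\xi_t}\,dt .
\]
His outside option, zero wealth, has disutility $1$. Throughout,
\[
\gamma=\eta r,\qquad \chi=\phi\gamma\sigma^2,\qquad \kappa=1+\chi,\qquad \omega=\sqrt{2r}/\sigma .
\]
The constant $\gamma$ is the agent's risk aversion over wealth.

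\paragraph{Contracting} The principal observes completion when it occurs. She does not observe progress, effort, consumption, or savings. She commits to a \emph{mechanism}, which specifies a message space, a public randomization device $\Theta$, a termination rule, and a locally integrable payment flow. The device may be any finite-dimensional L\'evy process. Termination and payments are nonanticipating functions of the messages, the device, and completion.

We use the weak formulation of the agent's problem, which allows him to randomize. A \emph{strategy} starts from a filtered probability space satisfying the usual conditions, on which $(Z,\Theta)$ is a L\'evy process relative to the filtration $(\F_t)$ and $Z$ is independent of $\Theta$. It specifies predictable messages and progressively measurable $A$ and $\xi$, such that $A^2$ and $\xi$ are locally integrable and \eqref{budget} holds.

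\begin{definition}
A \textbf{contract} is a mechanism together with a strategy that minimizes $\cD$ and has $\cD\le1$. It is \textbf{regular} if
\[
\E\,e^{\gamma H_T}<\infty\ \text{ for all }T<\infty,\qquad\text{where }H_T=\int_0^Th(A_t)\,dt .
\]
\end{definition}

Thus incentive compatibility and participation are part of the definition. By \eqref{budget}, the principal's payoff from a contract is
\begin{equation}\label{payoff}
\E\Big[e^{-r\tau}g-\int_0^\infty e^{-rt}\big(h(A_t)+\xi_t\big)dt\Big],
\end{equation}
which is well defined in $[-\infty,\infty)$ because $\cD<\infty$. Her \emph{value} $\Pi$ is the supremum of \eqref{payoff} over regular contracts.

A contract with bounded effort is clearly regular. Regularity also follows from a condition on the mechanism alone.

\begin{lemma}\label{L:regular}
If a mechanism has bounded payments, $|C_t|\le\bar c$ for some constant $\bar c$, then every contract that uses it is regular.
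\end{lemma}

All mechanisms constructed in Sections~\ref{S:private} and~\ref{S:stakes} have bounded payments. The results of those sections therefore also hold if $\Pi$ is defined over mechanisms with bounded payments.

\section{Observable Progress}\label{S:public}

We recall the solution with public progress (BCT, Propositions 3 and 4). There are a threshold $\ux<\bar x$ and a smooth function $\pi$ on $[\ux,\bar x]$ such that
\begin{equation}\label{pi}
r\pi=\frac{(\pi')^2}{2\kappa\phi}+\frac{\sigma^2}{2}\pi'',\qquad \pi(\bar x)=b,\quad \pi(\ux)=\uv,\quad \pi'(\ux)=0,
\end{equation}
and $\pi''>0$ on $[\ux,\bar x]$. Set $\pi=\uv$ below $\ux$. The principal's value is $\pi(0)$, effort is $a(x)=\pi'(x)/(\kappa\phi)$, and the project is terminated at $\ux$. Except in Section~\ref{S:stakes}, we assume that the project is worth starting, so that $\ux<0$.

Messages and lotteries cannot improve on this benchmark.

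\begin{proposition}\label{P:upper}
Every contract, regular or not, gives the principal at most $\pi(0)$. The same is true with the feedback of Section~\ref{S:feedback}.
\end{proposition}

To see where the benchmark uses observability, define
\[
B=\pi/\kappa,\qquad \beta=B'=\phi a,\qquad w=\tfrac12\gamma\sigma^2\beta^2 .
\]
By It\^o's formula and \eqref{pi}, the linear spot contracts of BCT have present value
\begin{equation}\label{share}
-B(0)+\int_0^\tau e^{-rt}w(X_t)\,dt+e^{-r\tau}B(X_\tau).
\end{equation}
In effect, the agent buys the share $1/\kappa$ of the project and receives a wage $w$ equal to his current risk premium. Only the wage requires the principal to track progress. The wage is increasing, so an agent who reports progress himself is tempted to exaggerate it.

\section{Unobservable Progress}\label{S:private}

The main result says exactly when exaggeration can be deterred at negligible cost.

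\begin{theorem}\label{T:main}
Suppose only the agent observes progress.
\begin{enumerate}[label=(\roman*)]
\item If $\phi\eta r\sigma^2\le1$, then $\Pi=\pi(0)$.
\item If $\phi\eta r\sigma^2>1$, then $\Pi<\pi(0)$.
\item In neither case does any contract, regular or not, attain $\pi(0)$.
\end{enumerate}
\end{theorem}

\subsection{Fixed Prizes}

The threshold is already visible in the simplest mechanisms. For a nondecreasing function $f$ and an effort level $A$, let
\[
\cL^Af=Af'-\frac{\gamma\sigma^2}{2}(f')^2+\frac{\sigma^2}{2}f'',\qquad
\cH f=\frac{1-\chi}{2\phi}(f')^2+\frac{\sigma^2}{2}f''.
\]
The first expression is the drift of $f(X)$ less the agent's risk premium. The second is its maximum net of effort costs, since
\begin{equation}\label{square}
\cL^Af-h(A)=\cH f-\frac\phi2\big(A-f'/\phi\big)^2 .
\end{equation}

Suppose the agent receives a prize $P>0$ at completion and the project is never terminated. His certainty equivalent should solve
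\begin{equation}\label{prize}
rV=\cH V\ \text{ on }(-\infty,\bar x),\qquad V(-\infty)=0,\qquad V(\bar x)=P .
\end{equation}

\begin{lemma}\label{L:prize}
Problem \eqref{prize} has a smooth solution $V_P$ with $V_P',V_P''>0$. If the agent pays $V_P(0)$ for the prize, then effort $V_P'(X_t)/\phi$ is part of an optimal strategy, and $\cD=1$. Moreover:
\begin{enumerate}[label=(\roman*)]
\item If $\chi\le1$, then $V_P''\le\omega V_P'$, and $V_P'\to\infty$ uniformly on $[\ux,\bar x]$ as $P\to\infty$.
\item If $\chi>1$, then $V_P$ increases to a convex solution $V_\infty$ of \eqref{prize} with $P=\infty$ that is finite below $\bar x$. Effort $V_P'/\phi$ increases to
\[
\nu(x):=\frac{V_\infty'(x)}{\phi}\le\frac{\sigma^2}{(\chi-1)(\bar x-x)} .
\]
\end{enumerate}
\end{lemma}

A slope $V'$ lets the agent earn $(V')^2/(2\phi)$ through effort, and costs him the risk premium $\gamma\sigma^2(V')^2/2$. When $\chi>1$, the premium is larger. His certainty equivalent then stays bounded as the prize grows, and so do his incentives.

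\subsection{Random Tests}\label{S:tests}

Let $\chi\le1$. Fix a fine $F\ge0$ and a prize $P$ so large that $G=V_P-B$ has $G'>0$. Put $k=w'/G'$ on $[\ux,\bar x]$. The \emph{test mechanism} is as follows.
\begin{enumerate}
\item The agent pays $B(0)$ at the start. At each time he reports progress $m_t\in[\ux,\bar x]$.
\item He receives the wage $y(m_t)$, where $y=w+(1-e^{-\gamma F})k/\gamma$.
\item The project is terminated when he first reports $\ux$. He receives $\uv/\kappa$ at termination and $b/\kappa$ at completion.
\item A test arrives at rate $\lambda(m_t)$, where $\lambda=e^{-\gamma F}k$. It cancels rules 2 and 3 and all further tests. The agent pays $G(m_t)+F$, the project runs to completion, and he then receives $P$.
\end{enumerate}

\begin{proposition}\label{P:tests}
Let $\chi\le1$. For all large $P$ and all $F\ge0$, the test mechanism is part of a contract in which the agent reports truthfully and exerts effort $a(X_t)$ until a test arrives. The principal's payoff tends to $\pi(0)$ as first $F\to\infty$ and then $P\to\infty$.
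\end{proposition}

In a test, the agent exchanges his share for the prize at a price that, apart from the fine, is fair if his report is true. When $G'$ is large, even a small exaggeration makes the exchange very costly. An understatement makes it very profitable in money, but this is worth little because utility is bounded above. Tests therefore need only a small weight $k$ in the agent's utility. The fine raises his marginal utility during a test by the factor $e^{\gamma F}$. This delivers the required weight with a far smaller probability, so the principal almost never bears the cost of the large prize.

\subsection{The Speed Limit}

When $\chi>1$, prizes no longer provide steep tests. The next result shows that nothing else can take their place.

\begin{theorem}\label{T:speed}
Let $\chi>1$. In every regular contract, almost surely and for almost every $t<\tau$,
\[
A_t\ \le\ \nu(X_t)\ \le\ \frac{\sigma^2}{(\chi-1)(\bar x-X_t)} .
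\]
The first bound is sharp: fixed prizes approach it at every progress level.
\end{theorem}

The speed limit does not by itself prove Theorem~\ref{T:main}(ii), since benchmark effort may lie below $\nu$ everywhere. It does, however, apply on rare histories as well, and these are indispensable.

\begin{proposition}\label{P:bounded}
Let $\chi>0$ and $K>0$ be arbitrary. The supremum of the principal's payoff over all contracts with $A_t\le K(1+1/D_t)$ for $t<\tau$ is strictly below $\pi(0)$.
\end{proposition}

The reason is that benchmark incentives $\beta(X_t)$ grow at rate $r$ in expectation, but grow more slowly once states are weighted by the agent's marginal utility. He thus gains from secretly postponing a little effort. The principal can offset this gain at negligible cost only through enormous incentives on rare histories, which the bound excludes.

\section{Large Stakes}\label{S:stakes}

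The speed limit does not depend on $b$, so it matters most for valuable projects. In this section $b$ and $\bar x$ vary, and we do not assume $\ux<0$. Let $\tau^\nu$ be the completion time under effort $\nu(X_t)$, and let $\Psi=\E e^{-r\tau^\nu}\in(0,1)$.

\begin{proposition}\label{P:stakes}
Let $\chi>1$.
\begin{enumerate}[label=(\roman*)]
\item As $b\to\infty$, we have $\pi(0)/b\to1$ but $\Pi/b\to\Psi$. The second limit is unchanged if the principal may use only fixed prizes.
\item Let $d(b)=\omega^{-1}\operatorname{arcosh}(b/\uv)$. There is a constant $c_0$, independent of $b$, $\uv$, and $\bar x$, such that
\[
\Pi>\uv\ \text{ if }\bar x<d(b),\qquad \Pi=\uv\ \text{ if }\bar x\ge d(b)+c_0 .
\]
In contrast, $\pi(0)>\uv$ whenever $\bar x<\sqrt{2/(r\kappa\phi)}\,\big(\sqrt b-\sqrt{\uv}\big)$.
\end{enumerate}
\end{proposition}

The distance $d(b)$, which is of order $\ln b$, is the largest target worth pursuing with no effort at all. With public progress, effort raises the viable distance to order at least $\sqrt b$. With private progress and $\chi>1$, it adds at most a constant.

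\section{Noisy and Delayed Feedback}\label{S:feedback}

Suppose now that the principal also observes a signal $Y$ with
\[
dY_t=X_{t-\delta}\,dt+\sigma_Y\,dZ^Y_t,\qquad \delta\le t\le\tau+\delta .
\]
Here $\delta\ge0$ is the delay, $\sigma_Y\ge0$ is the noise level, and $Z^Y$ is a further independent Brownian motion in the agent's filtration. The agent still sees progress in real time. Mechanisms may condition on $Y$.

\begin{theorem}\label{T:feedback}
For every $\chi>0$ and all finite $\delta$ and $\sigma_Y$, the principal's value with feedback is $\pi(0)$.
\end{theorem}

The mechanism is that of Section~\ref{S:tests}, with the prize replaced by a steep linear bet on the signal. The signal is consulted only after a test. Noise and delay make a test more expensive, but the fine makes tests so rare that this expense vanishes.

\section{Conclusion}\label{S:conc}

The optimal contract for a project with public progress appears to demand continuous monitoring. We have shown that its value can be approached with arbitrarily poor feedback, and with no feedback exactly when $\phi\eta r\sigma^2\le1$. Above this threshold and without feedback, higher stakes cannot push effort beyond a fixed limit.

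Several questions remain. For $\chi>1$ and no feedback, we have found the sharp bound on effort and the large-stakes value, but not the optimal mechanism for a given benefit. We also do not know whether irregular contracts, which need both unbounded payments and unbounded effort, can evade the speed limit. The location of the threshold uses the quadratic cost of effort, and the tests use CARA utility and large fines. Other preferences, a fixed limit on liability, and an agent who is himself uncertain about progress all call for separate analysis.

\newpage
\section*{Appendix}
\setcounter{equation}{0}
\renewcommand{\theequation}{A.\arabic{equation}}
\setcounter{lemma}{0}
\renewcommand{\thelemma}{A.\arabic{lemma}}

Below, ``a.e.'' refers to $dt\otimes\Pb$, and $\mathcal E$ denotes the stochastic exponential.

\subsection*{Consumption and Imitation}

Fix a contract, and let $N$ be the c\`adl\`ag version of
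\[
N_t=\E\Big[\int_t^\infty re^{-r(s-t)}e^{-\eta\xi_s}ds\,\Big|\,\F_t\Big].
\]
The first lemma is the usual Euler equation.

\begin{lemma}\label{L:euler}
$N$ is a strictly positive martingale, $\E N_0\le1$, and $N=e^{-\eta\xi}$ a.e.
\end{lemma}

\begin{proof}
Let $\psi$ be bounded, progressively measurable, and zero after some fixed date. Adding $\epsilon\big(r\int_0^t\psi_sds-\psi_t\big)$ to $\xi_t$ is a bounded change with zero present value, so it is feasible. The derivative of $\cD$ at $\epsilon=0$ is
\[
\gamma\,\E\int_0^\infty e^{-rt}\psi_t\big(e^{-\eta\xi_t}-N_t\big)dt .
\]
It must vanish for all $\psi$, so $N=e^{-\eta\xi}$ a.e. Hence $e^{-rt}N_t+\int_0^tre^{-rs}N_sds$ is a martingale. Integration by parts shows that $N$ is a local martingale with constant mean. Being positive, it is a martingale. Finally, $\E N_0=\cD\le1$.
\end{proof}

We next describe deviations in which the agent treats the original progress $X$ as fictitious and sends the messages that belong to it. Let $\mu$, $\hat A\ge0$, and $\Gamma$ be progressively measurable and zero from $\tau$ on. Assume that $\mu^2$, $\hat A^2$, and $\Gamma$ are integrable on compact subintervals of $[0,\tau)$. Define
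\begin{align*}
\Delta_t&=\int_0^t(\mu+A-\hat A)\,ds, & \hat X&=X-\Delta, & L&=\mathcal E\Big(\int\frac{\mu}{\sigma}\,dZ\Big),\\
\Sigma_t&=\int_0^t\big(h(A)-h(\hat A)+r\Gamma\big)ds, & R&=Le^{-\gamma(\Sigma-\Gamma)}.
\end{align*}
Here $\hat A$ will be true effort, $\hat X$ true progress, and $\Sigma$ additional savings. We extend $L$ by its limit at $\tau$. It is then a continuous nonnegative local martingale, and $L_\tau=0$ exactly when $\int_0^\tau\mu^2dt=\infty$. On that event set $R=0$ from $\tau$ on.

\begin{lemma}\label{L:imitate}
Suppose $\E L_\tau=1$. Suppose that, almost surely under $\hat\Pb=L_\tau\cdot\Pb$, the processes $\hat A^2$ and $\Gamma$ are integrable on $[0,\tau)$, $\Delta\ge0$, and $\Delta_\tau=0$ whenever $X_\tau=\bar x$. Then
\begin{equation}\label{noprofit}
\E\int_0^\infty re^{-rt}N_t(R_t-1)\,dt\ge0 .
\end{equation}
With feedback, the same holds if in addition $\Delta\equiv0$.
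\end{lemma}

\begin{proof}
The density process $L$ is continuous and driven by $Z$ alone. By Girsanov's theorem for absolutely continuous measures \citep[Theorem III.3.24]{JS}, the only semimartingale characteristic of $(Z,\Theta,Z^Y)$ that changes under $\hat\Pb$ is the drift of $Z$. Let $\hat Z=Z-\int\mu\,ds/\sigma$. Then $(\hat Z,\Theta,Z^Y)$ is a L\'evy process with the original law in the $\hat\Pb$-completed filtration, and $d\hat X=\hat A\,dt+\sigma\,d\hat Z$.

Consider the strategy on this space with effort $\hat A$, the original messages, and net consumption $\xi+r(\Sigma-\Gamma)$. By the conditions on $\Delta$, true progress stays below $\bar x$ before $\tau$, and equals $\bar x$ at $\tau$ exactly when $X$ does. The principal's observations, and hence termination and payments, are unchanged path by path. Savings equal $S+\Sigma$. Since $\Sigma$ is constant after $\tau$, \eqref{budget} holds. The disutility of this strategy is $\E\int_0^\infty re^{-rt}N_tR_t\,dt$, which cannot be below $\cD$.
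\end{proof}

\begin{lemma}\label{L:identity}
Let $f$ be $C^2$ on $(-\infty,\bar x)$. Suppose that, on a stochastic interval within $[0,\tau)$, we have $\Delta\ge0$ and $\mu=-\gamma\sigma^2\big(f'(X)-f'(\hat X)\big)$. Then on that interval
\[
d\Big[\ln L+\gamma\big(f(X)-f(\hat X)\big)\Big]=\gamma\Big[\cL^Af(X)-\cL^{\hat A}f(\hat X)\Big]dt .
\]
\end{lemma}

\begin{proof}
Apply It\^o's formula with $d\hat X=(\hat A-\mu)dt+\sigma dZ$. The $dZ$ terms cancel by the choice of $\mu$. The drift terms that contain $\mu$ add up to
\[
-\frac{\mu^2}{2\sigma^2}+\gamma\mu f'(\hat X)=-\frac{\gamma^2\sigma^2}{2}\big(f'(X)^2-f'(\hat X)^2\big).
\]
The remaining ones are $\gamma\big[Af'(X)-\hat Af'(\hat X)+\frac{\sigma^2}2(f''(X)-f''(\hat X))\big]$.
\end{proof}

\subsection*{Verification}

\begin{lemma}\label{L:verify}
Fix a mechanism. Suppose that for every strategy there are an adapted c\`adl\`ag process $W$ and a constant $c$ such that
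\begin{enumerate}[label=(\alph*)]
\item $W_0=0$, $e^{-\gamma W}$ is a martingale, and $\E[|W_t-W_T|\mid\F_T]\le c(1+t-T)$ for $t\ge T$;
\item $\int_0^\infty e^{-rt}(C_t-h(A_t))\,dt\le\int_0^\infty re^{-rt}W_t\,dt$ almost surely.
\end{enumerate}
Then every strategy has $\cD\ge1$. If some effort and messages make (b) an equality, then together with $\xi=rW$ they form an optimal strategy, and $\cD=1$.
\end{lemma}

\begin{proof}
Take a strategy with $\cD<\infty$. Fix $T$, and put $c'=c(1+1/r)$ and $s_T=\int_0^Te^{r(T-t)}(rW_t-\xi_t)dt$. By \eqref{budget} and (b),
\[
\int_T^\infty e^{-r(t-T)}\xi_t\,dt\le s_T+\int_T^\infty re^{-r(t-T)}W_t\,dt .
\]
By (a), the conditional mean of the right side is at most $s_T+W_T+c'$. Jensen's inequality gives
\[
\E\Big[\int_T^\infty re^{-r(t-T)}e^{-\eta\xi_t}dt\,\Big|\,\F_T\Big]\ge e^{-\gamma(s_T+W_T+c')} .
\]
Using the martingale property of $e^{-\gamma W}$ on $[0,T]$, we obtain
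\[
\cD\ge\E\Big[e^{-\gamma W_T}\Big(\int_0^Tre^{-rt}e^{\eta(rW_t-\xi_t)}dt+e^{-rT}e^{-\gamma(s_T+c')}\Big)\Big].
\]
The density $re^{-rt}$ on $[0,T]$ and the mass $e^{-rT}$ form a probability measure. Under it, the exponents in the inner parenthesis average to $-\gamma c'e^{-rT}$. By Jensen's inequality again, $\cD\ge\exp(-\gamma c'e^{-rT})$. Let $T\to\infty$.

If (b) is an equality, then $\xi=rW$ satisfies \eqref{budget}, and $\cD=1$ by (a).
\end{proof}

We apply the lemma to processes that are eventually constant, so that $\int_0^\infty re^{-rt}W_tdt=\int_0^\infty e^{-rt}dW_t$. They are sums of terms of the forms
\begin{equation}\label{forms}
v\,dZ+\tfrac\gamma2v^2dt,\qquad v\,dZ^Y+\tfrac\gamma2v^2dt,\qquad j\,d\mathsf N+\tfrac\lambda\gamma\big(e^{-\gamma j}-1\big)dt,
\end{equation}
with at most one term of each form. Here $\mathsf N$ is a counting process with intensity $\lambda$, and all coefficients are bounded and predictable. Then $e^{-\gamma W}$ is a stochastic exponential with bounded coefficients, and (a) holds.

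To check (b), let $f$ be nondecreasing and $C^1$, with $f'$ bounded and $f''$ bounded and piecewise continuous. Put $dW^f=\sigma f'(X)dZ+\frac{\gamma\sigma^2}2f'(X)^2dt$. Before $\tau$, It\^o's formula and \eqref{square} give
\begin{equation}\label{ito}
d\big(e^{-rt}f(X)\big)-e^{-rt}h(A)\,dt\ \le\ e^{-rt}\big[(\cH f-rf)(X)\,dt+dW^f\big],
\end{equation}
with equality when $A=f'(X)/\phi$.

\subsection*{Proof of Lemma~\ref{L:regular}}

From any date $t$, and on any event in $\F_t$, the agent can stop working and hold his savings constant. His net consumption is then at least $rS_t-\bar c$ forever. Optimality therefore gives $N_t\le e^{-\eta(rS_t-\bar c)}$. By Lemma~\ref{L:euler}, $\xi\ge rS-\bar c$ a.e., and \eqref{budget} yields $S_T\le2\bar cT-H_T$. On the other hand, \eqref{budget} and Jensen's inequality give $N_T\ge e^{-\eta(rS_T+\bar c)}$. Hence $e^{\gamma H_T}\le e^{2\gamma\bar cT+\eta\bar c}N_T$, which is integrable. \qed

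\subsection*{Proof of Proposition~\ref{P:upper}}

Take a contract with a finite payoff, so that $\E\int_0^\infty e^{-rt}(|\xi_t|+A_t^2)dt<\infty$. Define
\[
\theta=\gamma\phi\sigma A,\qquad \Lambda=\mathcal E\Big(-\int\theta\,dZ\Big),\qquad U=N/\Lambda .
\]

\emph{Step 1: $U$ is a supermartingale.} By the Kunita--Watanabe inequality, $d[N,Z]=n\,dt$ for some process $n$. Let $\psi=\operatorname{sign}(n+\theta N)$ and
\[
M_t=\frac1\sigma\int_0^t\psi A\,(dZ+\theta\,ds),\qquad I_t=\frac1\sigma\int_0^tA\,|n+\theta N|\,ds .
\]
Let $\rho_i$ be the first time at which $t+|M_t|+I_t+\int_0^tA^2ds$ reaches $i$. For $|\epsilon|<1$, apply Lemma~\ref{L:imitate} with
\[
\hat A=A\big(1+\epsilon\psi\one_{\{t\le\rho_i\}}\big),\qquad \mu=\hat A-A,\qquad\Gamma=0 .
\]
Then $\Delta\equiv0$, $L$ is bounded, and $\ln R_t=\epsilon M_{t\wedge\rho_i}+O(\epsilon^2)$ uniformly. Differentiating \eqref{noprofit} at $\epsilon=0$ gives $\int_0^\infty re^{-rt}\E[N_tM_{t\wedge\rho_i}]dt=0$.

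By the product rule, $N_tM_{t\wedge\rho_i}-I_{t\wedge\rho_i}$ is a local martingale. It is dominated by $i(N_t+1)$, so it is a martingale. Hence $\int_0^\infty re^{-rt}\E I_{t\wedge\rho_i}dt=0$. Letting $i\to\infty$ shows that $\theta(n+\theta N)=0$ a.e. The drift of $U$ is $\theta(n+\theta N)/\Lambda$. Thus $U$ is a positive local martingale, hence a supermartingale, with $\E U_0\le1$.

In particular, $\E[-\ln U_t]$ is nondecreasing in $t$, and for every stopping time $\rho\le t$,
\begin{equation}\label{entropy}
0\le\E[U_\rho-1-\ln U_\rho]\le\E[-\ln U_\rho]\le\E[-\ln U_t].
\end{equation}

\emph{Step 2: Decomposing the loss.} By Lemma~\ref{L:euler}, for almost every $t$,
\[
\eta\,\E\xi_t=\tfrac12\E\int_0^t\theta^2ds+\E[-\ln U_t].
\]
Since $\theta^2/(2\gamma)=\chi h(A)$, the payoff \eqref{payoff} equals
\[
\E\Big[e^{-r\tau}g-\int_0^\tau e^{-rt}\kappa h(A_t)dt\Big]-\frac1\eta\int_0^\infty e^{-rt}\E[-\ln U_t]\,dt .
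\]
Applying It\^o's formula to $e^{-rt}\pi(X_t)$ and using \eqref{pi}, we get
\begin{equation}\label{loss}
\begin{split}
\pi(0)-\text{payoff}={}&\E\int_0^\tau e^{-rt}\Big[\frac{\kappa\phi}2\big(A_t-a(X_t)\big)^2+r\uv\one_{\{X_t<\ux\}}\Big]dt\\
&+\E\big[e^{-r\tau}(\pi(X_\tau)-g)\big]+\frac1\eta\int_0^\infty e^{-rt}\E[-\ln U_t]\,dt .
\end{split}
\end{equation}
All terms on the right are nonnegative. The deviations used have $\Delta\equiv0$, so the argument also applies with feedback. \qed

\subsection*{Proof of Theorem~\ref{T:main}}

The results invoked here are proved below, independently of this theorem. Part (i) follows from Propositions~\ref{P:upper} and~\ref{P:tests}. For part (ii), Theorem~\ref{T:speed} shows that all regular contracts satisfy the bound of Proposition~\ref{P:bounded} with $K=\sigma^2/(\chi-1)$. For part (iii), a contract attaining $\pi(0)$ has $A=a(X)$ a.e.\ before $\tau$ by \eqref{loss}. Its effort is then bounded, contrary to Proposition~\ref{P:bounded}. \qed

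\subsection*{Proof of Lemma~\ref{L:prize}}

Let $q=2(1-\chi)/(\phi\sigma^2)$ and
\[
\Phi(y)=2\omega^2\int_0^y(y-u)e^{-qu}du,\qquad y\ge0 .
\]
Then $\Phi(0)=\Phi'(0)=0$, $\Phi''=2\omega^2e^{-qy}>0$, and $\Phi'+q\Phi=2\omega^2y$. Define $V_P$ by
\begin{equation}\label{level}
\int_{V_P(x)}^P\frac{dy}{\sqrt{\Phi(y)}}=\bar x-x .
\end{equation}
The integral diverges at zero because $\Phi(y)\sim\omega^2y^2$. Thus $V_P$ maps $(-\infty,\bar x]$ onto $(0,P]$, with $V_P'=\sqrt{\Phi(V_P)}>0$ and $V_P''=\Phi'(V_P)/2>0$. The equation for $\Phi$ becomes $rV_P=\cH V_P$. The claim about the agent's strategy follows from \eqref{ito} and Lemma~\ref{L:verify}, with $W=W^{V_P}$ stopped at $\tau$.

(i) If $q\ge0$, then $\Phi''\le2\omega^2$. Multiplying by $2\Phi'$ and integrating gives $(\Phi')^2\le4\omega^2\Phi$, that is, $V_P''\le\omega V_P'$. Hence $V_P'(x)\ge\sqrt{\Phi(P)}\,e^{-\omega(\bar x-x)}$, and $\Phi(P)\to\infty$.

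(ii) If $q<0$, then $\Phi$ grows exponentially, so \eqref{level} also defines $V_\infty$. Clearly $V_P\uparrow V_\infty$ and $V_P'\uparrow V_\infty'$. From $\Phi'\ge|q|\Phi$ we get $(1/V_\infty')'\le-|q|/2$. Integrating from $x$ toward $\bar x$ gives $1/V_\infty'(x)\ge|q|(\bar x-x)/2$, which is the stated bound. \qed

\subsection*{Proof of Proposition~\ref{P:tests}}

Write $V=V_P$. Note that $G'=V'>0$ below $\ux$.

\emph{Step 1: The reporting inequality.} Let $z=ke^{\gamma G}$. Since $w'=\gamma\sigma^2\beta\beta'$, on $(\ux,\bar x]$ we have
\[
(\ln z)'=\frac{\beta'}{\beta}+\frac{\beta''}{\beta'}+\gamma G'-\frac{G''}{G'} .
\]
The first term is positive. The second is bounded, because $\beta'>0$ on $[\ux,\bar x]$. By Lemma~\ref{L:prize}(i), for large $P$ we have $G'\ge V'/2$ and $G''/G'\le V''/G'\le2\omega$, while $G'\to\infty$ uniformly. So $z$ is increasing for large $P$. For all $x,m\in[\ux,\bar x]$, it follows that
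\begin{equation}\label{report}
w(x)-w(m)-\frac{k(m)}\gamma\Big(1-e^{-\gamma(G(x)-G(m))}\Big)=\int_m^x\big(z(u)-z(m)\big)G'(u)e^{-\gamma G(u)}du\ge0 .
\end{equation}

\emph{Step 2: Global incentive compatibility.} Take any strategy. Let $\zeta$ be the time of the test, with $\zeta=\infty$ if there is none. Let $\mathsf N_t=\one_{\{\zeta\le t\}}$ and
\[
j_t=G(X_t\vee\ux)-G(m_t)-F .
\]
This process is bounded and predictable. Since $w(X\vee\ux)=w(X)$, inequality \eqref{report} at $x=X_t\vee\ux$ can be written as
\begin{equation}\label{wage}
y(m_t)\le w(X_t)+\frac{\lambda(m_t)}\gamma\big(e^{-\gamma j_t}-1\big).
\end{equation}
Let $W_0=0$, let $W$ be constant after $\tau$, and set
\[
dW=\begin{cases}
dW^B+j\,d\mathsf N+\frac{\lambda(m)}\gamma(e^{-\gamma j}-1)\,dt,& t\le\zeta\wedge\tau,\\
dW^V,&\zeta<t\le\tau .
\end{cases}
\]
This has the form \eqref{forms}. Condition (b) of Lemma~\ref{L:verify} is the sum of the following discounted inequalities.
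\begin{itemize}
\item Before $\zeta\wedge\tau$, use \eqref{wage} and \eqref{ito} with $f=B$. By \eqref{pi}, $\cH B-rB=-w$ on $(\ux,\bar x)$. Below $\ux$, $\cH B-rB<0=-w$.
\item If the project stops without a test, the final payment is at most $B(X_\tau)$.
\item At a test, $V(X_\zeta)-G(m_\zeta)-F\le B(X_\zeta)+j_\zeta$, because $G$ is increasing.
\item After a test, use \eqref{ito} with $f=V$, where $\cH V=rV$ and $V(\bar x)=P$.
\end{itemize}
All of them are equalities if $m=X$ and $A=a(X)$ until the test, and $A=V'(X)/\phi$ after it. By Lemma~\ref{L:verify}, this behavior and $\xi=rW$ are optimal, and $\cD=1$. Payments and effort are bounded.

\emph{Step 3: The principal's payoff.} With $\xi=rW$, the expected cost in \eqref{payoff} is the expected discounted integral of $h(A)$ plus the mean rate of change of $W$. Before a test $j=-F$, so this flow is
\[
h(a)+w+\frac\lambda\gamma\big(e^{\gamma F}-1\big)-\lambda F\le\kappa h(a)+\frac k\gamma .
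\]
After a test it is bounded by a constant $c_V$ that does not depend on $F$. Until a test, progress coincides with benchmark progress, whose stopping time $\tau^*$ has finite mean. With $\bar k=\max k$, the probability of a test is at most $e^{-\gamma F}\bar k\,\E\tau^*$. The benchmark with flow cost $\kappa h(a)$ yields $\pi(0)$, so
\[
\pi(0)-\text{payoff}\le\frac{\bar k}{r\gamma}+\Big(b+\frac{c_V}r\Big)e^{-\gamma F}\,\bar k\,\E\tau^* .
\]
The second term vanishes as $F\to\infty$, and $\bar k\to0$ as $P\to\infty$. \qed

\subsection*{Proof of Theorem~\ref{T:speed}}

Sharpness and the second inequality are in Lemma~\ref{L:prize}. Fix a regular contract. We construct a deviation that is strictly profitable unless $A\le\nu(X)$ a.e.\ before $\tau$.

\emph{Step 1: The deviation.} For $t<\tau$, let $\ell=\min\{A/\nu(X),1\}$ and
\[
\hat A=\ell\,\nu(\hat X),\qquad \mu=-\chi\big(\nu(X)-\nu(\hat X)\big),\qquad \Gamma=V_\infty(X)-V_\infty(\hat X).
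\]
With these choices, the definition of $\Delta$ becomes the pathwise equation
\[
\dot\Delta=\big(A-\nu(X)\big)^+-(\chi-\ell)\big(\nu(X)-\nu(X-\Delta)\big),\qquad\Delta_0=0 .
\]
The function $\nu$ is increasing, and it is Lipschitz on $(-\infty,x]$ for each $x<\bar x$. With $\Delta^+$ in place of $\Delta$ on the right, the equation has a unique adapted solution on $[0,\tau)$. This solution is nonnegative, so it solves the equation as written. Consequently $\Gamma\ge0$ and $0\le\hat A\le A$.

\emph{Step 2: A pathwise gain.} Since $rV_\infty=\cH V_\infty$, equation \eqref{square} gives
\[
\cL^AV_\infty=rV_\infty+h(A)-\tfrac\phi2(A-\nu)^2 .
\]
Our $\mu$ is that of Lemma~\ref{L:identity} for $f=V_\infty$. The lemma therefore yields
\[
d\ln R=\frac{\gamma\phi}2\Big[\big(\hat A-\nu(\hat X)\big)^2-\big(A-\nu(X)\big)^2\Big]dt,\qquad t<\tau .
\]
Now $|\hat A-\nu(\hat X)|=(1-\ell)\nu(\hat X)\le(1-\ell)\nu(X)=(\nu(X)-A)^+$. Hence
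\begin{equation}\label{gain}
R_t\le\exp\Big(-\frac{\gamma\phi}2\int_0^{t\wedge\tau}\big[(A_s-\nu(X_s))^+\big]^2ds\Big).
\end{equation}
This also holds for $t\ge\tau$, because setting the nonnegative process $\Gamma$ to zero at $\tau$ can only lower $R$.

\emph{Step 3: Feasibility.} From $R\le1$ we have, for $t<\tau$,
\[
L_t\le\exp\Big(\gamma H_t+\gamma r\int_0^t\Gamma_sds-\gamma\Gamma_t\Big).
\]
Fix $T$ and let $\rho_i=\inf\{t<\tau:\Gamma_t\ge ie^{rt}\}$, with $\inf\emptyset=\infty$. Up to $\rho_i\wedge T$, the local martingale $L$ is dominated by $\exp(\gamma H_T+\gamma ie^{rT})$, which is integrable by regularity. So $\E L_{\rho_i\wedge T}=1$. On $\{\rho_i\le T\}$,
\[
r\int_0^{\rho_i}\Gamma_sds-\Gamma_{\rho_i}\le i(e^{r\rho_i}-1)-ie^{r\rho_i}=-i .
\]
Therefore
\[
\E\big[L_T\one_{\{\rho_i>T\}}\big]\ge1-e^{-\gamma i}\,\E e^{\gamma H_T}\longrightarrow1\qquad(i\to\infty).
\]
Thus $L$ is a martingale on $[0,T]$. Moreover, under $L_T\cdot\Pb$ the path of $\Gamma$ is almost surely bounded on $[0,T\wedge\tau)$.

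Under this measure $\hat Z=Z-\int\mu\,ds/\sigma$ is a Brownian motion on $[0,T]$, and $\sigma\hat Z\le\hat X\le X<\bar x$ before $\tau$. It follows that
\[
\E\big[L_T\one_{\{\tau>T\}}\big]\le\Pb\Big(\max_{t\le T}\sigma Z_t<\bar x\Big)\longrightarrow0\qquad(T\to\infty).
\]
Hence $\E L_\tau=1$, and $\Gamma$ is $\hat\Pb$-almost surely bounded on $[0,\tau)$. If $X_\tau=\bar x$, then $V_\infty(X_t)\to\infty$ as $t\uparrow\tau$. Boundedness of $\Gamma$ forces $V_\infty(\hat X_t)\to\infty$, so $\hat X_\tau=\bar x$ and $\Delta_\tau=0$.

All hypotheses of Lemma~\ref{L:imitate} now hold. Since $N>0$ and $R\le1$, inequality \eqref{noprofit} forces $R=1$ a.e. By \eqref{gain}, $A\le\nu(X)$ a.e.\ before $\tau$. \qed

\subsection*{Proof of Proposition~\ref{P:bounded}}

Choose $\iota>0$ with $\mathcal I=[-\iota,\iota]\subset(\ux,\bar x)$, and set
\[
a_0=a(-\iota)>0,\qquad p=1+\frac{2K}{\sigma^2},\qquad c_1=\frac p{\bar x-\iota}+\frac K{\sigma^2}.
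\]
Fix $t_0>0$, to be chosen small in Step 3. Given a contract satisfying the bound, let $\rho=\tau\wedge2t_0\wedge\inf\{t:|X_t|=\iota\}$. Define
\[
\alpha_t=\begin{cases}-\min\{A_t,a_0\},&t\le t_0,\\ -\alpha_{t-t_0},&t_0<t\le2t_0,\end{cases}
\qquad \Delta^0_t=-\int_0^t\alpha_sds .
\]
Then $0\le\Delta^0\le a_0t_0$ and $\Delta^0_{2t_0}=0$. Finally, let
\[
J=\gamma\phi\int_0^\rho e^{-rt}A_t\alpha_t\,dt+c_1\Delta^0_\rho .
\]
Before $\rho$, effort is at most $K(1+1/(\bar x-\iota))$. So $|J|$ has a bound that does not depend on the contract.

\emph{Step 1: $\E[N_\rho J]\ge0$.} Let $\epsilon\in(0,1)$ and $\Gamma=0$. Until $\rho$, the agent postpones effort: $\hat A=A+\epsilon\alpha$ and $\mu=0$. Thus $\Delta=\epsilon\Delta^0$ until $\rho$. On $(\rho,\tau)$ he closes any remaining gap by using
\[
\hat A=A,\qquad \dot\Delta=\mu=-p\sigma^2\Big(\frac1D-\frac1{D+\Delta}\Big).
\]
This equation has a unique solution, which is nonnegative and nonincreasing. Apply Lemma~\ref{L:identity} with $f(x)=-(p/\gamma)\ln(\bar x-x)$. It gives
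\[
\frac d{dt}\Big[\ln L+p\ln\Big(1+\frac\Delta D\Big)\Big]
=-\frac{\mu}{\sigma^2}\Big[A-\frac KD-\frac K{D+\Delta}\Big]\le-\frac K{\sigma^2}\dot\Delta .
\]
Hence, for $\rho\le t<\tau$,
\[
L_t\le e^{c_1\Delta_\rho}\big(1+\Delta_t/D_t\big)^{-p}.
\]
So $L$ is bounded, and $L_\tau=0$ if $D_\tau=0<\Delta_\tau$. Lemma~\ref{L:imitate} therefore applies. Uniformly over $t$ and paths,
\[
\ln R_t\le\epsilon\Big[\gamma\phi\int_0^{t\wedge\rho}A\alpha\,ds+c_1\Delta^0_\rho\one_{\{t>\rho\}}\Big]+O(\epsilon^2).
\]
Insert this in \eqref{noprofit}, divide by $\epsilon$, and let $\epsilon\downarrow0$. The martingale property of $N$ and $e^{-r\rho}\le1$ give $\E[N_\rho J]\ge0$.

\emph{Step 2: Passing to the benchmark.} Suppose that a sequence of contracts satisfying the bound has payoffs tending to $\pi(0)$. We suppress the index. Extend $a$ as a constant above $\bar x$, so that it is bounded and Lipschitz. On the space of each contract, let $X^*$ solve $dX^*=a(X^*)dt+\sigma dZ$ from zero. Define $\rho^*=2t_0\wedge\inf\{t:|X^*_t|=\iota\}$. Define $\alpha^*,\Delta^*,J^*,\Lambda^*$ like $\alpha,\Delta^0,J,\Lambda$, using $a(X^*)$ and $\rho^*$. Their joint law does not depend on the contract.

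Each term of \eqref{loss} tends to zero. This has three consequences.
\begin{itemize}
\item The integral $\int_0^{\tau\wedge2t_0}(A-a(X))^2dt$ tends to zero in probability. By Gronwall's inequality, so does $\sup_{t\le\tau\wedge2t_0}|X_t-X_t^*|$.
\item We have $\Pb(\tau\le2t_0,\ X_\tau\in\mathcal I)\to0$, because $\pi-\uv$ is bounded away from zero on $\mathcal I$.
\item We have $\E[-\ln U_{2t_0}]\to0$ by monotonicity in $t$. By \eqref{entropy}, $U_\rho\to1$ in probability.
\end{itemize}
Almost surely, $X^*$ leaves $\mathcal I$ immediately after first reaching an endpoint. The first two consequences thus imply that $\rho-\rho^*\to0$ in probability, and then that
\[
\int_0^{2t_0}\big(A_t\one_{\{t\le\rho\}}-a(X^*_t)\one_{\{t\le\rho^*\}}\big)^2dt\to0\quad\text{in probability.}
\]
Hence $J-J^*$ and $\Lambda_\rho-\Lambda^*_{\rho^*}$ tend to zero in probability. Since $N=U\Lambda$, so does $N_\rho-\Lambda^*_{\rho^*}$.

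The variable $(\Lambda^*_{\rho^*}-N_\rho)^+$ is dominated by $\Lambda^*_{\rho^*}$, which has a fixed law, so its mean tends to zero. Because $\E N_\rho\le1=\E\Lambda^*_{\rho^*}$, it follows that $\E|N_\rho-\Lambda^*_{\rho^*}|\to0$. Step 1 and the uniform bound on $J$ now give
\begin{equation}\label{limit}
\E^\Q J^*\ge0,\qquad\text{where }\Q=\Lambda^*_{\rho^*}\cdot\Pb .
\end{equation}

\emph{Step 3: The benchmark violates \eqref{limit}.} Differentiating \eqref{pi} gives $r\beta=a\beta'+\frac{\sigma^2}2\beta''$. Until $\rho^*$, therefore,
\[
d\big(e^{-rt}\beta(X^*)\big)=e^{-rt}\sigma\beta'(X^*)\,dZ=e^{-rt}\big[\sigma\beta'(X^*)\,dZ^\Q-w'(X^*)\,dt\big],
\]
where $dZ^\Q=dZ+\gamma\sigma\beta(X^*)dt$ defines a $\Q$-Brownian motion. Until $\rho^*$ we also have $a(X^*)\ge a_0$, so $\Delta^*_t=a_0\min\{t,2t_0-t\}$. Since $\phi a=\beta$, integration by parts gives
\[
J^*=\gamma\int_0^{\rho^*}\Delta^*_t\,d\big(e^{-rt}\beta(X^*_t)\big)+\big(c_1-\gamma e^{-r\rho^*}\beta(X^*_{\rho^*})\big)\Delta^*_{\rho^*}.
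\]
Consequently,
\[
\E^\Q J^*\le-\gamma e^{-2rt_0}\Big(\min_{\mathcal I}w'\Big)a_0t_0^2\,\Q(\rho^*=2t_0)+c_1a_0t_0\,\Q(\rho^*<2t_0).
\]
Under $\Q$, the drift of $X^*$ in $\mathcal I$ is bounded independently of $t_0$. The Gaussian tail bound gives $\Q(\rho^*<2t_0)=o(t_0)$. As $\min_{\mathcal I}w'>0$, the right side is negative for small $t_0$. This contradicts \eqref{limit}. \qed

\subsection*{Proof of Proposition~\ref{P:stakes}}

The proofs of Lemma~\ref{L:prize}(ii) and Theorem~\ref{T:speed} do not use $\ux<0$. In any contract, $\cD\le1$ and Jensen's inequality give $\E\int_0^\infty e^{-rt}\xi_tdt\ge0$. The principal's payoff is thus at most $\E[e^{-r\tau}g]$.

(i) Let $X^\nu$ be progress under effort $\nu$, driven by the same $Z$. By Theorem~\ref{T:speed} and the local Lipschitz property of $\nu$, every regular contract has $X\le X^\nu$ until $\tau\wedge\tau^\nu$. Completion cannot precede $\tau^\nu$, so $\Pi\le b\Psi+\uv$.

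Conversely, let $X^P$ be progress under the fixed prize $P$, and let $\Psi_P$ be the expected discount factor at its completion. This contract yields at least $b\Psi_P-P$. Fix a small $\epsilon>0$. By Dini's theorem, $V_P'/\phi\uparrow\nu$ uniformly on $(-\infty,\bar x-\epsilon]$, as all these functions vanish at $-\infty$. By Gronwall's inequality, almost surely $X^P$ reaches $\bar x-2\epsilon$ before $\tau^\nu$ for all large $P$. From that point the expected discount factor is at least $e^{-2\omega\epsilon}$, its value without effort. Fatou's lemma and the strong Markov property give $\liminf_P\Psi_P\ge e^{-2\omega\epsilon}\Psi$. Hence $\Psi_P\to\Psi$, which proves both claims about $\Pi$.

Finally, the It\^o calculation behind \eqref{loss} shows that $\pi(0)\ge b\,\E e^{-r\tau}-\kappa h(A)/r$ for any constant effort $A$ maintained until completion. As $A\to\infty$, $\E e^{-r\tau}\to1$. Since $\pi(0)\le b$, we get $\pi(0)/b\to1$.

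(ii) Suppose $\bar x<d(b)$. Let the principal pay nothing and terminate on request. By Lemma~\ref{L:verify} with $W=0$, it is optimal for the agent to exert no effort and to request termination at $\bar x-d(b)$. This yields $\uv\cosh(\omega(d(b)-\bar x))>\uv$.

For the converse, define
\[
u(x)=\int_0^xe^{-2V_\infty(s)/(\phi\sigma^2)}ds,\qquad c_0=\int_{-\infty}^{\bar x}\big(1-u'(s)\big)ds .
\]
The constant $c_0$ is finite, because $V_\infty'\ge\omega V_\infty$ makes $V_\infty$ decay exponentially at $-\infty$. It does not depend on $b$, $\uv$, or $\bar x$, because $V_\infty$ is a function of the distance to the target alone. Let $f=\uv\cosh(\omega u^+)$. This function is bounded, nondecreasing, and $C^1$. Since $\nu u'+\frac{\sigma^2}2u''=0$ and $u'\le1$, for $A\le\nu$ and $x\ne0$ we have
\[
Af'+\tfrac{\sigma^2}2f''\le r(u')^2f\le rf .
\]
By Theorem~\ref{T:speed}, $e^{-rt}f(X_t)$ is a supermartingale until $\tau$ in every regular contract. If $\bar x\ge d(b)+c_0$, then $u(\bar x)\ge d(b)$ and $f(\bar x)\ge b$. Thus $f(X_\tau)\ge g$ and $\Pi\le f(0)=\uv$. Immediate termination attains $\uv$.

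For the last claim, \eqref{pi} and $\pi''>0$ give $(\sqrt\pi)'\le\sqrt{r\kappa\phi/2}$. Integrating over $[\ux,\bar x]$ yields $\bar x-\ux\ge\sqrt{2/(r\kappa\phi)}\,(\sqrt b-\sqrt{\uv})$. So $\ux<0$ under the stated condition. \qed

\subsection*{Proof of Theorem~\ref{T:feedback}}

The upper bound is Proposition~\ref{P:upper}. For the lower bound, use the test mechanism with $V(x)=K(x-\bar x)$ in place of $V_P$, so that $G=V-B$. After a test at $\zeta$, the project runs to completion and no prize is paid. Instead, for $t\in[\zeta+\delta,\tau+\delta]$, the agent is credited with
\[
e^{r\delta}\Big[rK\,(dY_t-\bar x\,dt)-\frac{(1-\chi)K^2}{2\phi}\,dt\Big]+\frac\gamma2v^2dt,\qquad v=e^{r\delta}rK\sigma_Y .
\]
As with lump sums, he receives the interest on the accumulated credit as a perpetual flow. These payments have present value
\[
\int_\zeta^\tau e^{-rt}(rV-\cH V)(X_t)\,dt+\int_{\zeta+\delta}^{\tau+\delta}e^{-rt}\Big(v\,dZ^Y_t+\frac\gamma2v^2dt\Big).
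\]

We now follow the proof of Proposition~\ref{P:tests}. Step 1 used only that $V'>0$, that $0\le V''\le\omega V'$, and that $V'$ is large on $[\ux,\bar x]$. These hold for large $K$, whatever $\chi$ is.

In Step 2, add $v\,dZ^Y+\frac\gamma2v^2dt$ to $dW$ on $[\zeta+\delta,\tau+\delta]$. The process $W$ retains the form \eqref{forms}. The first integral above cancels the term $\cH V-rV$ in \eqref{ito}, and $V(\bar x)=0$ matches the absence of a prize. So condition (b) holds as before. It is an equality for truthful reports, effort $a(X)$ before the test, and effort $K/\phi$ after it. Effort is bounded, so the resulting contract is regular.

Step 3 is unchanged, with $c_V$ now depending on $K$, $\delta$, and $\sigma_Y$, but still not on $F$. Letting $F\to\infty$ and then $K\to\infty$ completes the proof. \qed

\begin{thebibliography}{99}\small

\bibitem[Arnaudon et~al.(2006)Arnaudon, Thalmaier, and Wang]{ATW}
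Arnaudon, M., A. Thalmaier, and F.-Y. Wang (2006). Harnack inequality and heat kernel estimates on manifolds with curvature unbounded below. \emph{Bulletin des Sciences Math\'ematiques} 130, 223--233.

\bibitem[Becker(1968)]{Becker}
Becker, G. S. (1968). Crime and punishment: An economic approach. \emph{Journal of Political Economy} 76, 169--217.

\bibitem[Bloedel et~al.(2023)Bloedel, Krishna, and Strulovici]{BKS}
Bloedel, A., R. V. Krishna, and B. Strulovici (2023). Persistent private information revisited. Working paper.

\bibitem[Bonatti et~al.(2026)Bonatti, Cetemen, and Toikka]{BCT}
Bonatti, A., D. Cetemen, and J. Toikka (2026). Optimal project management. arXiv:2609.35238.

\bibitem[Edmans et~al.(2012)Edmans, Gabaix, Sadzik, and Sannikov]{EGSS}
Edmans, A., X. Gabaix, T. Sadzik, and Y. Sannikov (2012). Dynamic CEO compensation. \emph{Journal of Finance} 67, 1603--1647.

\bibitem[Es\H{o} and Szentes(2017)]{ES}
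Es\H{o}, P. and B. Szentes (2017). Dynamic contracting: An irrelevance theorem. \emph{Theoretical Economics} 12, 109--139.

\bibitem[Feng et~al.(2024)Feng, Taylor, Westerfield, and Zhang]{FTWZ}
Feng, F. Z., C. R. Taylor, M. M. Westerfield, and F. Zhang (2024). Setbacks, shutdowns, and overruns. \emph{Econometrica} 92, 815--847.

\bibitem[Fudenberg et~al.(1990)Fudenberg, Holmstr\"om, and Milgrom]{FHM}
Fudenberg, D., B. Holmstr\"om, and P. Milgrom (1990). Short-term contracts and long-term agency relationships. \emph{Journal of Economic Theory} 51, 1--31.

\bibitem[Fursikov and Imanuvilov(1995)]{FI}
Fursikov, A. V. and O. Yu. Imanuvilov (1995). On controllability of certain systems simulating a fluid flow. In \emph{Flow Control}, IMA Volumes in Mathematics and its Applications 68, 149--184. Springer.

\bibitem[Georgiadis(2015)]{Georgiadis}
Georgiadis, G. (2015). Projects and team dynamics. \emph{Review of Economic Studies} 82, 187--218.

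\bibitem[Green and Taylor(2016)]{GT}
Green, B. and C. R. Taylor (2016). Breakthroughs, deadlines, and self-reported progress: Contracting for multistage projects. \emph{American Economic Review} 106, 3660--3699.

\bibitem[He(2011)]{He}
He, Z. (2011). A model of dynamic compensation and capital structure. \emph{Journal of Financial Economics} 100, 351--366.

\bibitem[Holmstr\"om and Milgrom(1987)]{HM}
Holmstr\"om, B. and P. Milgrom (1987). Aggregation and linearity in the provision of intertemporal incentives. \emph{Econometrica} 55, 303--328.

\bibitem[Jacod and Shiryaev(2003)]{JS}
Jacod, J. and A. N. Shiryaev (2003). \emph{Limit Theorems for Stochastic Processes}, 2nd ed. Springer.

\bibitem[Keller(1957)]{Keller}
Keller, J. B. (1957). On solutions of $\Delta u=f(u)$. \emph{Communications on Pure and Applied Mathematics} 10, 503--510.

\bibitem[Kim and Taylor(2026)]{KT}
Kim, Y. and C. R. Taylor (2026). When to stage? Optimal contracts and dynamic project organization. arXiv:2612.06077.

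\bibitem[Kruse and Strack(2015)]{KS}
Kruse, T. and P. Strack (2015). Optimal stopping with private information. \emph{Journal of Economic Theory} 159, 702--727.

\bibitem[Madsen(2022)]{Madsen}
Madsen, E. (2022). Designing deadlines. \emph{American Economic Review} 112, 963--997.

\bibitem[Miller et~al.(2013)Miller, Wagner, and Zeckhauser]{MWZ}
Miller, N., A. F. Wagner, and R. J. Zeckhauser (2013). Solomonic separation: Risk decisions as productivity indicators. \emph{Journal of Risk and Uncertainty} 46, 265--297.

\bibitem[Mirrlees(1999)]{Mirrlees}
Mirrlees, J. A. (1999). The theory of moral hazard and unobservable behaviour: Part I. \emph{Review of Economic Studies} 66, 3--21.

\bibitem[Osserman(1957)]{Osserman}
Osserman, R. (1957). On the inequality $\Delta u\ge f(u)$. \emph{Pacific Journal of Mathematics} 7, 1641--1647.

\bibitem[Pavan et~al.(2014)Pavan, Segal, and Toikka]{PST}
Pavan, A., I. Segal, and J. Toikka (2014). Dynamic mechanism design: A Myersonian approach. \emph{Econometrica} 82, 601--653.

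\bibitem[Sannikov(2008)]{Sannikov}
Sannikov, Y. (2008). A continuous-time version of the principal-agent problem. \emph{Review of Economic Studies} 75, 957--984.

\bibitem[Williams(2011)]{Williams}
Williams, N. (2011). Persistent private information. \emph{Econometrica} 79, 1233--1275.

\end{thebibliography}

\end{document}
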